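\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rn}{\mathbb R^n}
\newcommand{\Hn}{\mathcal H^{n-1}}

\title[Sobolev embeddings with Frostman measures]{Sobolev embeddings with Frostman measures:\\ a proof by covering and duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}{\bf Abstract}\end{center}
Cianchi, Pick and Slav\'ikov\'a showed that a Sobolev embedding of any order between rearrangement-invariant spaces, with a Frostman measure in the target, follows from a Hardy inequality on an interval. We give a short direct proof of their theorem, under the same hypotheses. It combines a weighted $L^1$ Sobolev inequality, whose weight is a fractional maximal function, with a bound for the level sets of that weight. Both come from Vitali's covering lemma. No $K$-functionals of Sobolev spaces, extension operators or previously known trace embeddings are needed. The same weighted inequality yields the reduction principles for slowly decaying measures.

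\begin{center}{\bf R\'esum\'e}\end{center}
Nous donnons une preuve courte du principe de r\'eduction de Cianchi, Pick et Slav\'ikov\'a pour les injections de Sobolev avec mesures de Frostman. Elle repose sur le lemme de Vitali et sur une in\'egalit\'e de Sobolev dont le poids est une fonction maximale fractionnaire.

\medskip\noindent
{\small {\it Mathematics Subject Classification:} 46E35, 46E30, 42B25.\\
{\it Keywords:} Sobolev inequalities, Frostman measures, rearrangement-invariant spaces, fractional maximal function.}

\section{Introduction}

This note gives a new proof of the main theorem of Cianchi, Pick and Slav\'ikov\'a \cite[Theorem~4.1]{CPS20}. Let $\Omega\subset\rn$ be an open set of finite measure, let $1\le m<n$, and let $\mu$ be a finite Borel measure such that
\begin{equation}\label{frostman}
\mu(B_r(x))\le A r^d\qquad\text{for $x\in\rn$ and $r>0$.}
\end{equation}
Let $X$ and $Y$ be rearrangement-invariant norms. The theorem says that, if $n-m\le d\le n$, the inequality
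\begin{equation}\label{sobintro}
\|u\|_{Y(\Omega,\mu)}\le C\|\nabla^m u\|_{X(\Omega)}\qquad\text{for $u\in W^m_0X(\Omega)$}
\end{equation}
holds as soon as the operator
\begin{equation}\label{H}
Hf(t)=\int_{t^{n/d}}^1 f(s)\,s^{\frac mn-1}\,ds,\qquad t\in(0,1),
\end{equation}
is bounded from $X(0,1)$ to $Y(0,1)$ on nonnegative non-increasing functions. It also covers functions with arbitrary boundary values, and measures that charge $\partial\Omega$. We first recall the earlier work, and then describe the argument.

\medskip\noindent{\bf Reduction principles for Lebesgue measure}.\,
For Lebesgue measure and $m=1$, the theorem follows from symmetrization. For larger $m$ it was proved by Kerman and Pick \cite{KP} through interpolation, and in \cite{CPS15} through iteration of first-order embeddings. Traces on affine subspaces are treated in \cite{CP16}.

\medskip\noindent{\bf Frostman measures}.\,
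The proof in \cite{CPS20} interpolates between two embeddings. The first, $W^{m,1}\to L^{\frac d{n-m},1}(\mu)$, is derived there from Maz'ya's trace theorem by truncation, a duality argument, and extension from Lipschitz subdomains. The second is $W^mL^{\frac nm,1}\to L^\infty$. The interpolation uses the $K$-functional of Sobolev spaces \cite{DS}, reiteration and Holmstedt's formulas. Its outcome is converted into a norm inequality by results of \cite{KP} on supremum operators, and \cite[Corollary~9.8]{CPS15} is needed to pass from monotone to arbitrary $f$. For $d<n-m$, the first embedding is replaced by a theorem of Korobkov and Kristensen \cite{KK}. Mihula, Pick and Spector \cite{MPS} have since deduced that theorem from Sawyer's inequality for the fractional maximal operator, and have placed it in an interpolation theory of Calder\'on type.

\medskip\noindent{\bf Maximal functions as weights}.\,
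The fractional maximal function of a Borel measure $\nu$ is
\[
M_k\nu(x)=\sup_{r>0}r^{k-n}\nu(B_r(x)).
\]
The inequality $\int|u|\,d\nu\le C\int|\nabla u|\,M_1\nu\,dx$ on $\rn$ sharpens the theorem of Meyers and Ziemer \cite{MZ}. Local versions are due to Franchi, P\'erez and Wheeden \cite{FPW}; see also \cite{MPW}. The global version is proved by Bortz, Moen, Olivo, P\'erez and Rela \cite{BMOPR}, who adapt the argument of \cite{MZ} and deduce Lorentz-space inequalities. For Lebesgue measure, the sharp rearrangement estimate for $M_k$ is in \cite{CKOP}. In that case a link between Sobolev inequalities and the boundedness of $M_m$ has also been observed through their one-dimensional characterizations \cite{EMMP,Mi}.

\medskip\noindent{\bf The new proof}.\,
We test $u$ against a function $\phi\ge0$ and show that
\begin{equation}\label{chain}
\int|u|\,\phi\,d\mu\ \lesssim\ \int_\Omega|D^mu|\,M_m(\phi\mu)\,dx\ \lesssim\ \int_0^1\phi^*_\mu(t)\,Hg(t)\,dt,
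\end{equation}
where $D^mu$ collects the derivatives of order at most $m$, and $g$ is a non-increasing function with $\|g\|_X\lesssim\|D^mu\|_X$. H\"older's inequality then finishes the proof.

The first inequality in \eqref{chain} is proved in Section~\ref{S:end}. For $m=1$ we follow the boxing argument of \cite{Gu,MZ,BMOPR}, but run it inside cones, so that no extension operator is required. The induction on $m$ is a pointwise form of a computation with Riesz potentials in \cite[proof of Theorem~3.1]{CPS20}. The second inequality is proved in Section~\ref{S:fast}. It rests on a version of the estimate of \cite{CKOP} for Frostman measures, and on an explicit formula for $g$, which does the work of the supremum operators of \cite{KP}. The contribution of this note is the route \eqref{chain}, and in particular its second step. All the steps are proved below from the textbook facts listed in Section~\ref{S:back}.

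As complements, we include the necessity and optimality theorems \cite[Theorems~4.3 and~4.4]{CPS20}, and in Section~\ref{S:slow} the two reduction principles for $d<n-m$ \cite[Theorems~5.1 and~5.2]{CPS20}. The examples in \cite{CPS20} and its results on radial densities are not discussed.

\section{Background}\label{S:back}

Throughout, $n\ge2$ and $1\le m<n$ are integers, and $0<d\le n$. Balls are open, and $\omega_n=|B_1(0)|$. Constants implied by $\lesssim$ and $\approx$ depend only on $n,m,d,\Omega$ and $\mu$.

We use rearrangement-invariant function norms $\|\cdot\|_{X(0,1)}$ in the sense of \cite{BS}, so they have the Fatou property. The associate norm is denoted by $X'$. If $(\mathcal R,\nu)$ is a finite non-atomic measure space and $v^*_\nu$ is the non-increasing rearrangement of $v$, then
$\|v\|_{X(\mathcal R,\nu)}=\|v^*_\nu(\nu(\mathcal R)t)\|_{X(0,1)}$.
Lebesgue measure is omitted from the notation. The following facts can be found in \cite[Chapters~1--3]{BS}. One has $L^\infty\to X\to L^1$, and dilations are bounded on $X(0,1)$. If $\nu(\mathcal R)=1$, then
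\begin{gather}
\int|vw|\,d\nu\le\int_0^1v^*_\nu w^*_\nu\,dt\le\|v\|_{X(\mathcal R,\nu)}\|w\|_{X'(\mathcal R,\nu)},\label{HL}\\
\|v\|_{X(\mathcal R,\nu)}=\sup\Big\{\int|v|\phi\,d\nu:\ \phi\ge0\text{ bounded},\ \|\phi\|_{X'(\mathcal R,\nu)}\le1\Big\}.\label{dual}
\end{gather}
The Hardy--Littlewood--P\'olya principle states that
\begin{equation}\label{HLP}
\int_0^tg^*\,ds\le\int_0^tf^*\,ds\quad\text{for all $t\in(0,1)$}\qquad\text{implies}\qquad\|g\|_X\le\|f\|_X .
\end{equation}
It yields Calder\'on's observation that a subadditive map $P$, acting between nonnegative functions on two non-atomic probability spaces, satisfies
\begin{equation}\label{cald}
\|Pf\|_X\le c\|f\|_X\quad\text{for every $X$, if it does so for $X=L^1$ and $X=L^\infty$.}
\end{equation}
Indeed, with $a=f^*(t)$, the splitting $f=(f-a)_++\min\{f,a\}$ gives $\int_0^t(Pf)^*\le c\|(f-a)_+\|_{L^1}+cta=c\int_0^tf^*$.

Set $|D^mu|=\sum_{|\beta|\le m}|\partial^\beta u|$. The space $W^mX(\Omega)$ consists of the functions with $|D^mu|\in X(\Omega)$, and is normed by $\sum_{k\le m}\|\nabla^ku\|_{X(\Omega)}$. Its subspace $W^m_0X(\Omega)$ consists of the functions whose extension by zero is $m$ times weakly differentiable in $\rn$. We work in the three settings of \cite{CPS20}. In each of them $\Omega$ is open, $F$ is the set carrying the measure, and $V^mX$ is the domain space.
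\begin{itemize}
\item[(i)] $|\Omega|<\infty$, $F=\Omega$, and $V^mX=W^m_0X(\Omega)$, with the norm $\|\nabla^mu\|_{X(\Omega)}$.
\item[(ii)] $\Omega$ is bounded and has the cone property, $F=\Omega$, and $V^mX=W^mX(\Omega)$.
\item[(iii)] $\Omega$ is a bounded Lipschitz domain, $F=\overline\Omega$, and $V^mX=W^mX(\Omega)$.
\end{itemize}
The measure $\mu\ne0$ is a finite Borel measure concentrated on $F$ and obeying \eqref{frostman}; in particular it has no atoms. After a dilation of $\rn$ and a multiplication of $\mu$ by a constant, we may and do assume that
\[
|\Omega|=\mu(F)=1\qquad\text{and}\qquad A\ge1 .
\]
As in \cite{CPS20}, an inequality for $\|u\|_{Y(F,\mu)}$ refers to $Tu$, where $T$ is a linear operator on $V^mX$ such that $Tu=u$ whenever $u$ is continuous on $F$. The existence of $T$ is part of the assertion.

In all three settings,
\begin{equation}\label{poinc}
\|D^mu\|_{X(\Omega)}\approx\|u\|_{V^mX}.
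\end{equation}
In setting (i) this is the Poincar\'e inequality. It follows by iterating the bound $|v|\lesssim|x|^{1-n}*|\nabla v|$, valid for $v\in W^{1,1}(\rn)$, since this convolution is bounded on $L^1(\Omega)$ and on $L^\infty(\Omega)$, and \eqref{cald} applies.

Let $U=\rn$ in setting (i), and $U=\Omega$ in settings (ii) and (iii). Call a function \emph{smooth} if it is of class $C^\infty$ on an open set containing $U\cup F$. Only two properties of the domain will be used.
\begin{itemize}
\item[(C)] There is an open convex circular cone $\Gamma$, truncated at a distance $h>0$ from its vertex, such that each $x\in U\cup F$ is the vertex of a congruent copy $\Gamma_x\subset U$.
\item[(D)] Let $Z=L^1$, or $Z=L^{p,1}$ with $1<p<\infty$. Each $u\in W^mZ(U)$ is a limit in $W^mZ(U)$ of smooth functions. If $u$ is continuous on $F$, they can be chosen to converge to $u$ at every point of $F$.
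\end{itemize}
Here $L^{p,1}$ is the Lorentz space normed by $\int_0^\infty v^*(s)s^{1/p-1}ds$, whose associate space is $L^{p',\infty}$. Property (D) comes from mollification in (i), from the Meyers--Serrin construction in (ii), and from translation and mollification in (iii); see \cite[Sections~1.1.5--1.1.6]{Ma}. These constructions apply to $L^{p,1}$ because translations are continuous in it. Only $Z=L^1$ is needed for the main theorem.

We also use Sard's theorem, the coarea formula, and the relative isoperimetric inequality (see \cite{Ma}): if $Q$ is a bounded convex open set, $E\subset Q$ is open and $Q\cap\partial E$ is smooth, then
\begin{equation}\label{iso}
\min\{|E|,|Q\setminus E|\}^{\frac{n-1}n}\le C_Q\,\Hn(Q\cap\partial E).
\end{equation}
The constant is the same for all sets similar to $Q$.

Finally, Vitali's lemma states that a family of balls with bounded radii has a countable disjoint subfamily $\{B_i\}$ such that the concentric balls $5B_i$ cover the union of the family. The function $M_m\nu$ is lower semicontinuous. If $K$ is a nonempty compact subset of $\{M_m\nu>\lambda\}$, Vitali's lemma applied to a finite cover of $K$ gives finitely many disjoint balls $B_i$, of radii $r_i$, such that
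\begin{equation}\label{balls}
|K|\le5^n\omega_n\sum_ir_i^n\qquad\text{and}\qquad\lambda r_i^{n-m}<\nu(B_i)\quad\text{for each $i$.}
\end{equation}

\section{Endpoint inequalities}\label{S:end}

This section establishes the first inequality in \eqref{chain}. Its main statement requires no growth condition on the measure.

\begin{theorem}{\rm{\bf[Weighted $L^1$ inequality]}}\label{T:weighted}
Let $1\le k<n$, and let $\nu$ be a finite Borel measure concentrated on $U\cup F$. Then every smooth function $u$ satisfies
\begin{equation}\label{weighted}
\int|u|\,d\nu\le C\int_U|D^ku|\,M_k\nu\,dx,
\end{equation}
where $C$ depends only on $n$ and $\Gamma$.
\end{theorem}

\begin{corollary}{\rm{\bf[Traces]}}\label{C:trace}
Let $Z$ be as in \textup{(D)}, and assume that $M_m\mu\in Z'(\rn)$. Then there is a linear operator $T:V^mZ\to L^1(F,\mu)$ such that $Tu=u$ whenever $u$ is continuous on $F$, and
\begin{equation}\label{trace}
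\int_F|Tu|\,\phi\,d\mu\lesssim\int_\Omega|D^mu|\,M_m(\phi\mu)\,dx
\end{equation}
for every $u\in V^mZ$ and every bounded Borel function $\phi\ge0$.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{T:weighted}]
Let first $k=1$; here $\nu$ need not be finite. Fix $t>0$ such that $\pm t$ are regular values of $u$ in $U$, and let $E=\{x\in U\cup F:|u(x)|>t\}$. Let $\sigma_t$ be the sum of Lebesgue measure restricted to $U\cap\{|u|>t\}$ and of $\Hn$ restricted to $U\cap\{|u|=t\}$.

Given $x\in E$ and $0<r\le h$, the set $Q_r=\Gamma_x\cap B_r(x)$ is similar to $\Gamma$. The ratio $|E\cap Q_r|/|Q_r|$ is continuous in $r$ and equals $1$ for small $r$. If it equals $\frac12$ for some $r$, then \eqref{iso} gives $r^{n-1}\lesssim\Hn(Q_r\cap\{|u|=t\})$. Otherwise it exceeds $\frac12$ at $r=h$, and then $h^{n-1}\lesssim|E\cap Q_h|$, since $h$ is fixed. In either case, $x$ is the center of a ball $B$ of radius $r\le h$ with $r^{n-1}\lesssim\sigma_t(B)$.

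Among these balls, choose disjoint ones $B_i$, of radii $r_i$, such that the $5B_i$ cover $E$. Since $5B_i\subset B_{6r_i}(y)$ for every $y\in B_i$,
\[
\nu(E)\le\sum_i\nu(5B_i)\le\sum_i(6r_i)^{n-1}\inf_{B_i}M_1\nu\lesssim\sum_i\int_{B_i}M_1\nu\,d\sigma_t\le\int M_1\nu\,d\sigma_t .
\]
By Sard's theorem, this holds for a.e.\ $t>0$. Integration in $t$ and the coarea formula give $\int|u|\,d\nu\lesssim\int_U(|u|+|\nabla u|)M_1\nu\,dx$, which is \eqref{weighted} for $k=1$.

Now let $1\le k\le n-2$, and set $w=M_k\nu$. We have $w(y)\le\int|x-y|^{k-n}d\nu(x)$. Moreover,
$\int_{B_r(z)}|x-y|^{k-n}dy\lesssim r^n(r+|x-z|)^{k-n}$, as one sees by separating the cases $|x-z|\le2r$ and $|x-z|>2r$. Fubini's theorem thus yields
\[
r^{1-n}\int_{B_r(z)}w\,dy\lesssim r\int\frac{d\nu(x)}{(r+|x-z|)^{n-k}}\lesssim r\int_r^\infty\frac{\nu(B_s(z))}{s^{n-k-1}}\,\frac{ds}{s^2}\le M_{k+1}\nu(z).
\]
Hence $M_1(w\,dx)\lesssim M_{k+1}\nu$. Apply the first-order inequality, with the measure $w\chi_U\,dx$, to each $\partial^\beta u$ with $|\beta|\le k$. We obtain
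\[
\int_U|D^ku|\,M_k\nu\,dx\lesssim\int_U|D^{k+1}u|\,M_{k+1}\nu\,dx,
\]
and \eqref{weighted} follows by induction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:trace}]
Since $M_m(\phi\mu)\le(\sup\phi)M_m\mu\in Z'(\rn)$, the right-hand side of \eqref{weighted}, with $k=m$ and $\nu=\phi\mu$, is a continuous seminorm on $W^mZ(U)$. Taking $\phi=1$ and using (D), we see that restriction of smooth functions to $F$ extends to a bounded operator $T:W^mZ(U)\to L^1(F,\mu)$. For each $\phi$, inequality \eqref{weighted} passes to the limit. The last sentence of (D) shows that $Tu=u$ if $u$ is continuous on $F$. In setting (i) we apply $T$ to the extension of $u$ by zero, whose derivatives vanish a.e.\ outside $\Omega$.
\end{proof}

From now on we write $u$ for $Tu$.

\section{Main results -- fast decaying measures}\label{S:fast}

The first statement below is \cite[Theorem~4.1]{CPS20}; settings (i)--(iii) correspond to its three parts. Recall that $H$ is defined by \eqref{H}.

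\begin{theorem}{\rm{\bf[Reduction to a Hardy inequality]}}\label{T:main}
Let $n-m\le d\le n$, and let $\|\cdot\|_{X(0,1)}$ and $\|\cdot\|_{Y(0,1)}$ be rearrangement-invariant function norms. Suppose that
\begin{equation}\label{hardy}
\|Hf\|_{Y(0,1)}\le C_1\|f\|_{X(0,1)}
\end{equation}
for all nonnegative non-increasing $f\in X(0,1)$. Then, in each of the settings \textup{(i)}--\textup{(iii)},
\begin{equation}\label{sob}
\|u\|_{Y(F,\mu)}\le C_2\|u\|_{V^mX}\qquad\text{for $u\in V^mX$,}
\end{equation}
with $C_2\lesssim C_1$.
\end{theorem}

The next two statements play no role in the proof of Theorem~\ref{T:main}. They show that it is sharp when, for some $x_0\in F$ and $c_0,R>0$,
\begin{equation}\label{lower}
\mu(B_r(x_0))\ge c_0r^d\qquad\text{for $0<r\le R$.}
\end{equation}

\begin{theorem}{\rm{\bf[Converse]}}\label{T:nec}
Let $0<d\le n$, and assume \eqref{lower}. If \eqref{sob} holds, then \eqref{hardy} holds, for some $C_1$, for all nonnegative $f\in X(0,1)$.
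\end{theorem}

Given a function $\phi$ on $(F,\mu)$, or on $(0,1)$, with rearrangement $\phi^*$, set
\[
G_\phi(s)=s^{\frac mn-1}\int_0^{s^{d/n}}\phi^*(t)\,dt\qquad\text{for $s>0$.}
\]
By Fubini's theorem,
\begin{equation}\label{adjoint}
\int_0^1g\,G_\phi\,ds=\int_0^1\phi^*\,Hg\,dt\qquad\text{for $g\ge0$.}
\end{equation}

\begin{theorem}{\rm{\bf[The best target]}}\label{T:opt}
Let $n-m\le d\le n$, and let $X^m_{d,n}$ be the space whose associate norm is $\phi\mapsto\|G_\phi\|_{X'(0,1)}$. Then \eqref{sob} holds with $Y=X^m_{d,n}$. Under \eqref{lower}, $X^m_{d,n}$ is embedded in every rearrangement-invariant space $Y$ for which \eqref{sob} holds.
\end{theorem}

The range of $d$ in Theorem~\ref{T:main} enters through the following lemma. The point is that a family of disjoint balls can be traded for a single radius.

\begin{lemma}\label{L:level}
Let $n-m\le d\le n$, and let $\phi\ge0$ be a bounded Borel function on $F$. Then
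\[
\Big|\Big\{M_m(\phi\mu)>A\sup_{s\ge\tau}G_\phi(s)\Big\}\Big|\le5^n\omega_n\tau\qquad\text{for $\tau>0$.}
\]
\end{lemma}

\begin{proof}
Let $\lambda=A\sup_{s\ge\tau}G_\phi(s)$, and let $K$ be a nonempty compact subset of $\{M_m(\phi\mu)>\lambda\}$. Take balls as in \eqref{balls}, with $\nu=\phi\mu$, and set $\rho=(\sum_ir_i^d)^{1/d}$. Since $n-m\le d\le n$, the monotonicity of the $\ell^q$ norms gives
\[
\rho^{n-m}\le\sum_ir_i^{n-m}\qquad\text{and}\qquad\sum_ir_i^n\le\rho^n .
\]
By \eqref{frostman}, $\mu(\bigcup_iB_i)\le A\rho^d$. As the balls are disjoint and $\phi^*_\mu$ is non-increasing,
\[
\lambda\rho^{n-m}<\int_{\bigcup_iB_i}\phi\,d\mu\le\int_0^{A\rho^d}\phi^*_\mu\,dt\le A\int_0^{\rho^d}\phi^*_\mu\,dt .
\]
This says that $\lambda<AG_\phi(\rho^n)$, which forces $\rho^n<\tau$. Hence $|K|\le5^n\omega_n\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Since $r^{m-n}\mu(B_r(x))\le\min\{Ar^{d+m-n},r^{m-n}\}\le A$, the function $M_m\mu$ is bounded. Thus Corollary~\ref{C:trace} applies with $Z=L^1$, and $V^mX\subset V^mL^1$. Fix $u\in V^mX$ and a bounded Borel function $\phi\ge0$. Write $f=|D^mu|$, $M=M_m(\phi\mu)$ and $G=G_\phi$.

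The function $sG(s)$ is non-decreasing and $G(s)/s$ is non-increasing, so that
\begin{equation}\label{doubling}
G(s)\le2G(s')\qquad\text{if $\tfrac12\le s/s'\le2$.}
\end{equation}
Also, $G$ is non-increasing on $[1,\infty)$, because $\mu(F)=1$. Therefore
$\sup_{s\ge2^{-k}}G(s)\le2\max_{0\le j\le k}G(2^{-j})$ for every integer $k\ge0$.

Let $E_k$ be the set of points $x\in\Omega$ for which $k$ is the least nonnegative integer such that
\[
M(x)\le2A\,G(2^{-k}).
\]
By Lemma~\ref{L:level}, $|\Omega\setminus(E_0\cup\dots\cup E_k)|\le5^n\omega_n2^{-k}$. So the $E_k$ partition $\Omega$ up to a null set, and $|E_k|\lesssim2^{-k}$ for all $k\ge0$. Define
\[
g(s)=\sup_{k\ge0}\ 2^k\chi_{(0,2^{-k})}(s)\int_{E_k}f\,dx\qquad\text{for $s\in(0,1)$.}
\]
This function is non-increasing, and for fixed sets $E_k$ it depends subadditively on $f$. Bounding the supremum by the sum gives $\|g\|_{L^1}\le\|f\|_{L^1}$, and $|E_k|\lesssim2^{-k}$ gives $\|g\|_{L^\infty}\lesssim\|f\|_{L^\infty}$. By \eqref{cald} and \eqref{poinc},
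\begin{equation}\label{gnorm}
\|g\|_{X(0,1)}\lesssim\|f\|_{X(\Omega)}\lesssim\|u\|_{V^mX}.
\end{equation}

On the interval $(2^{-k-1},2^{-k})$ we have $g\ge2^k\int_{E_k}f\,dx$ and, by \eqref{doubling}, $G\ge\frac12G(2^{-k})$. Consequently,
\[
\int_\Omega fM\,dx\le2A\sum_{k\ge0}G(2^{-k})\int_{E_k}f\,dx\le8A\int_0^1gG\,ds .
\]
Combining this with \eqref{trace}, \eqref{adjoint}, \eqref{HL}, \eqref{hardy} and \eqref{gnorm}, we get
\[
\int_F|u|\,\phi\,d\mu\lesssim\int_0^1\phi^*_\mu\,Hg\,dt\le\|\phi\|_{Y'(F,\mu)}\|Hg\|_{Y(0,1)}\lesssim C_1\|\phi\|_{Y'(F,\mu)}\|u\|_{V^mX}.
\]
Inequality \eqref{sob} now follows from \eqref{dual}.
\end{proof}

\begin{remark}
Fubini's theorem gives \eqref{hardy} for $X=L^1$ and $Y=L^{\frac d{n-m},1}$. The endpoint embedding \cite[Theorem~3.1]{CPS20} is therefore a special case of what has just been proved.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{T:nec}]
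As in \cite{CPS20}, we use test functions concentrated around $x_0$, which we take to be $0$. Decrease $R$ so that $B=B_R(0)$ has measure at most $1$, and lies in $\Omega$ in setting (i). Choose $0\le\psi\in C_0^\infty(B)$ with $\psi=1$ on $B_{R/2}(0)$. By the Fatou property, we may assume that $f$ is bounded and vanishes near $0$. Extend $f$ by zero to $(0,\infty)$, and set
\[
u(x)=\int_0^1f(s)\,s^{\frac mn-1}\,\psi(s^{-1/n}x)\,ds .
\]
Then $u\in C_0^\infty(B)$. With $\tau=(|x|/R)^n$,
\[
|\nabla^mu(x)|\lesssim\int_\tau^{2^n\tau}f(s)\,\frac{ds}s=\int_1^{2^n}f(\lambda\tau)\,\frac{d\lambda}\lambda .
\]
The map $x\mapsto\tau$ sends normalized Lebesgue measure on $B$ to Lebesgue measure on $(0,1)$. Hence the Poincar\'e inequality in $B$, Minkowski's inequality and the boundedness of dilations give
$\|u\|_{V^mX}\lesssim\|\nabla^mu\|_{X(B)}\lesssim\|f\|_{X(0,1)}$.

On the other hand, if $t\in(0,1)$, then $u\ge Hf(t)$ on the ball $\{|x|<\frac R2t^{1/d}\}$. By \eqref{lower}, $u^*_\mu(ct)\ge Hf(t)$ with $c=\frac12c_0(R/2)^d$. Thus $\|Hf\|_{Y(0,1)}\lesssim\|u\|_{Y(F,\mu)}\lesssim C_2\|f\|_{X(0,1)}$.
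\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:opt}]
The functional $\phi\mapsto\|G_\phi\|_{X'(0,1)}$ is a rearrangement-invariant function norm. Indeed, $\phi\mapsto\int_0^t\phi^*$ is subadditive, $G_\phi\le\|\phi\|_{L^\infty}$ on $(0,1)$, and $G_\phi\ge\frac12\|\phi\|_{L^1}$ on $(\frac12,1)$; the other axioms are immediate. Since $Hf$ is non-increasing for $f\ge0$, \eqref{HL}, \eqref{dual} and \eqref{adjoint} give
\[
\sup_{f\ge0,\ \|f\|_X\le1}\|Hf\|_Y=\sup_{\|\phi\|_{Y'}\le1}\|G_\phi\|_{X'} .
\]
So \eqref{hardy} holds for all $f\ge0$ if and only if $Y'\to(X^m_{d,n})'$, that is, if and only if $X^m_{d,n}\to Y$. It remains to apply Theorems~\ref{T:main} and~\ref{T:nec}.
\end{proof}

\section{Main results -- slowly decaying measures}\label{S:slow}

In this section $0<d<n-m$ and $p=\frac{n-d}m>1$. Besides $H$, we need the operator and the norms
\begin{gather*}
Jf(t)=t^{-\frac1p}\int_0^{t^{n/d}}f(s)\,s^{\frac1p-1}\,ds,\\
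\|v\|_{Y^{\langle p\rangle}}=\bigg\|\Big(\frac1t\int_0^tv^*(s)^p\,ds\Big)^{\frac1p}\bigg\|_{Y(0,1)},\qquad
\|v\|_{Y^{\{p\}}}=\big\||v|^p\big\|_Y^{1/p}.
\end{gather*}
Parts (a) and (b) below are Theorems~5.1 and~5.2 of \cite{CPS20}.

\begin{theorem}{\rm{\bf[Reduction to two inequalities]}}\label{T:slow}
Let $\|\cdot\|_{X(0,1)}$ and $\|\cdot\|_{Y(0,1)}$ be rearrangement-invariant function norms. In each of the settings \textup{(i)}--\textup{(iii)}, the following assertions hold, where $f$ ranges over the nonnegative non-increasing functions in $X(0,1)$.

\noindent\textup{(a)} If $\|Hf\|_Y+\|Jf\|_Y\le C_1\|f\|_X$ for all $f$, then
\[
\|u\|_{Y(F,\mu)}\le\|u\|_{Y^{\langle p\rangle}(F,\mu)}\lesssim C_1\|u\|_{V^mX}\qquad\text{for $u\in V^mX$.}
\]
\textup{(b)} If $\|Hf\|_{Y^{\{p\}}}+\|(Hf)^{1/p}(Jf)^{1-1/p}\|_{Y^{\{p\}}}\le C_1\|f\|_X$ for all $f$, then
\[
\|u\|_{Y^{\{p\}}(F,\mu)}\lesssim C_1\|u\|_{V^mX}\qquad\text{for $u\in V^mX$.}
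\]
\end{theorem}

Both parts follow from one estimate. In \cite{CPS20} it is obtained by interpolation from the theorem of \cite{KK}. Here it is read off from \eqref{balls} and \eqref{trace}.

\begin{lemma}\label{L:slow}
Every $u\in V^mL^{p,1}$ has a trace, and, with $f=|D^mu|^*$,
\begin{equation}\label{pointwise}
\Big(\frac1t\int_0^tu^*_\mu(s)^p\,ds\Big)^{\frac1p}\lesssim Hf(t)+Jf(t)\qquad\text{for $t\in(0,1)$.}
\end{equation}
\end{lemma}

\begin{proof}
Let $0<t\le1$. Let $\phi\ge0$ be bounded, vanish outside a set of $\mu$-measure $t$, and satisfy $\|\phi\|_{L^{p'}(\mu)}\le1$. Given $\lambda>0$, take balls as in \eqref{balls}, with $\nu=\phi\mu$. By H\"older's inequality, $\lambda r_i^{n-m}<(Ar_i^d)^{1/p}(\int_{B_i}\phi^{p'}d\mu)^{1/p'}$. Since $n-m-\frac dp=\frac n{p'}$, this gives $\sum_ir_i^n\lesssim\lambda^{-p'}$. Moreover,
\[
\Big(\sum_ir_i^n\Big)^{1-\frac mn}\le\sum_ir_i^{n-m}\le\frac1\lambda\int_F\phi\,d\mu\le\frac{t^{1/p}}\lambda .
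\]
These two bounds for the level sets mean that
\[
\big(M_m(\phi\mu)\big)^*(s)\lesssim\min\big\{s^{\frac1p-1},\ t^{\frac1p}s^{\frac mn-1}\big\}\qquad\text{for $s>0$.}
\]
The choice $t=1$, $\phi=1$ shows that $M_m\mu\in L^{p',\infty}(\rn)$, so Corollary~\ref{C:trace} applies with $Z=L^{p,1}$. Now use \eqref{trace} and \eqref{HL}, taking the first term in the minimum for $s<t^{n/d}$ and the second one otherwise. The result is
\[
\int_F|u|\,\phi\,d\mu\lesssim t^{\frac1p}\big(Jf(t)+Hf(t)\big).
\]
As $\mu$ has no atoms, the supremum of the left-hand side over all admissible $\phi$ is $(\int_0^t(u^*_\mu)^p\,ds)^{1/p}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:slow}]
We argue as in \cite[Section~5]{CPS20}. Either hypothesis implies $X\subset L^{p,1}$. Indeed, a nonnegative non-increasing $f\in X\setminus L^{p,1}$ would have $Jf\equiv\infty$ and $Hf>0$ near $0$, making the left-hand side infinite. Hence Lemma~\ref{L:slow} applies to each $u\in V^mX$, and part (a) follows from \eqref{pointwise} and \eqref{poinc}.

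For part (b), let $f=|D^mu|^*$ and $\Psi(t)=t^{1/p}(Hf(t)+Jf(t))$. Fubini's theorem and the identity $mp+d=n$ give $\Psi(t)=\frac1p\int_0^ts^{1/p-1}Hf(s)\,ds$. Thus $\Psi^p$ is the primitive, vanishing at $0$, of $q=(Hf+Jf)^{p-1}Hf$. By \eqref{pointwise},
\[
\int_0^t(u^*_\mu)^p\,ds\lesssim\Psi(t)^p=\int_0^tq\,ds\le\int_0^tq^*\,ds\qquad\text{for $t\in(0,1)$.}
\]
From \eqref{HLP} we conclude that
\[
\big\||u|^p\big\|_{Y(F,\mu)}\lesssim\|q\|_Y\lesssim\|(Hf)^p\|_Y+\|Hf\,(Jf)^{p-1}\|_Y\lesssim C_1^p\|f\|_X^p ,
\]
and \eqref{poinc} completes the proof.
\end{proof}

\end{document}
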